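\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Domain wall avalanches in soft magnetic materials have no finite cutoff at any demagnetization factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain wall in a magnetostrictive material is studied as a $d$-dimensional lattice interface of linear size $L$, with quenched disorder and an infinite-range demagnetization field of strength $\epsilon$, under adiabatic driving. It is proved that no value of $\epsilon$ makes the wall subcritical. In the steady state, avalanches of size at least $s$ carry a fraction at least $c/(1+\epsilon s)$ of the magnetization change, uniformly in $L$, up to a size that equals $(L^d/\epsilon)^{2/3}$ within a logarithm. The cutoff exponent is therefore at least $2/3$ in every dimension, which is the value that scaling theory assigns to the upper critical dimension. Well below this size the field drop during an avalanche does not alter the size distribution. The bounds are compared with published simulations and Barkhausen noise measurements.
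\end{abstract}

\maketitle

A slowly magnetized ferromagnet responds in bursts, because its domain walls stick to defects and then break free. The sizes of these Barkhausen avalanches follow a power law that ends at a cutoff. What fixes the cutoff decides whether the wall organizes itself into a critical state or has to be tuned to one.

Urbach {\em et al} \cite{urbach} introduced an interface model with an infinite-range demagnetization field, and argued from simulations that it is self-organized critical. Cizeau {\em et al} \cite{cizeau} added dipolar forces and identified the demagnetization constant as a control parameter. Bahiana {\em et al} \cite{bahiana} found numerically that the cutoff grows with the system size $L$. On the other hand, V\'azquez and Sotolongo-Costa \cite{vazquez} concluded from a one-loop renormalization group (RG) calculation that the infinite-range field acts like a local restoring force. In their picture the wall is subcritical for every demagnetization factor $\epsilon>0$. Its cutoff is $s_c\sim\epsilon^{-D/2}$ for all large $L$, where $D=d+\zeta$ and $\zeta$ is the roughness exponent.

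Since then $\zeta$ has been computed to two and three loops \cite{chauve,semeikin}. Durin and Zapperi \cite{durin} gave the accepted scaling theory of the cutoff, which for short-range elasticity reads
\begin{equation}
s_c\sim k^{-1/\sigma_k},\qquad \frac1{\sigma_k}=\frac{d+\zeta}{d+2},\qquad k=\frac{\epsilon}{L^d}.
\label{scaling}
\end{equation}
These results rest on perturbation theory or on scaling hypotheses. Self-organized criticality has been proved for some particle models \cite{hoffman}, but for domain walls the lack of a proof is noted in Ref.~\cite{sakaguchi}. We know of no proof even that the cutoff diverges at fixed $\epsilon$.

Here we prove a power-law lower bound on the avalanche distribution that extends to sizes of order $k^{-2/3}$, up to a logarithm, for any dimension and any strength of disorder. The main results are eqs.~(\ref{main}), (\ref{power}) and (\ref{moment}), together with eq.~(\ref{largest}) for the automaton used in simulations. The proof has two parts. The first is a change of measure, in the spirit of the exponent inequalities for disordered systems \cite{chayes} and percolation \cite{newman,dewan}. The second is a count of the sites that can start an avalanche, an idea that goes back to work on extremal dynamics \cite{paczuski}.

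When dipolar forces are negligible, the height $H(\vec x,t)$ of the wall obeys \cite{cizeau,vazquez}
\begin{equation}
\lambda\frac{\partial H}{\partial t}=\Gamma\nabla^2H+f-\eta(\vec x,H),\qquad f=ht-k\sum_{\vec x}H(\vec x,t),
\label{motion}
\end{equation}
where $f$ is the effective field and $\eta$ is the pinning force. We study the adiabatic limit $h\to0$ in the following lattice form. There are $N=L^d$ sites with periodic boundaries, $L\ge3$, $\nabla^2$ is the nearest-neighbor Laplacian, and $\Gamma=1$. Pinning is concentrated in narrow wells \cite{jagla}. Above each site lies a sequence of wells, the first at height zero, whose spacings $\ell\geq1$ and strengths $\eta$ are all independent. A site is unstable if its force $\nabla^2H+f$ is at least the strength of the well it occupies.

The wall starts flat, at $f=-\infty$. The field rises until one site, the trigger, becomes unstable, and the applied field is then held fixed. All unstable sites jump to their next wells, $f$ drops by $k$ times the area swept, and this is repeated until no site is unstable. The total area swept is the avalanche size $S$. The field then rises again.

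We take $\ell=1+ay$, where $y>0$ has density $y^2e^{-y}/2$ and $a>0$ may be arbitrarily small. The strengths have a positive density $\rho$ with $|\rho'|\le b\rho$, and $|\eta|$ has a finite exponential moment. A logistic law of any width is an example. Unit spacings with Gaussian strengths are treated separately below. The letters $c,C,C_0$ denote positive constants that depend only on $d$, on the disorder, and on an upper bound for $\epsilon$.

Every avalanche ends. Indeed, the strength and spacing of the $j$th well are almost surely $O(\ln j)$, while after $j$ jumps $f$ has dropped by at least $kj$. For large $j$ an unstable site must then lie at least $kj/4d$ below the top of the wall, and its jump cannot raise the top. Only finitely many wells lie below the top.

Let avalanche $i$ start at field $f_i$, after an area $m_i$ has been swept, so that $m_1=0$ and $m_{i+1}=m_i+S_i$. For a sweep of total area $M$, let $Q(s)$ be the expected fraction of $[0,M)$ covered by avalanches of size at least $s$. This is the fraction of the magnetization change that they carry. Throughout, we write
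\begin{equation}
\delta=ks,\qquad u=\delta^2s=k^2s^3,\qquad 3\le s\le1/k .
\end{equation}

Two exact properties of the dynamics will be used. The first is the no-passing rule \cite{middleton}. Suppose that $H\le H^*$ at every site, and that $H^*$ has no unstable site at field $f$. Then no sequence of jumps of unstable sites, made at fields not exceeding $f$, can carry $H$ past $H^*$. The first site to pass would sit in the same well as in $H^*$, with neighbors no higher, and so would be stable.

The second property concerns what the history of the wall reveals. The motion depends on the strengths only through comparisons with known forces. Given the history, the strengths of the occupied wells (other than that of a trigger) are therefore independent, each conditioned to exceed the largest force that its well has felt. The spacings and strengths ahead of the wall keep their original law. Moreover, $|\rho'|\le b\rho$ gives $\int_F^\infty\rho\ge\rho(F)/b$. Hence, while the field rises, each site becomes the trigger at a rate at most $b$ per unit field. The rate is zero while its force is below an earlier value felt in the same well.

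We first compare each avalanche with a frozen-field avalanche. The latter has the same initial state and trigger, but $f$ is kept at its initial value. Call its size $S^0$, possibly infinite. Condition on the history and on the strengths of all occupied wells, and let $p$ and $q$ be the probabilities that $S^0\ge s$ and $S\ge s$. No-passing gives $S\le S^0$, so $q\le p$.

For a bound in the other direction, note that $S\ge s$ whenever the trigger can be followed by a sequence of jumps, all allowed at the field $f-\delta$, such that the total area is at least $s$. Otherwise the real avalanche would stop at a field above $f-\delta$, and by no-passing the sequence could not pass its final state.

Generate the frozen-field avalanche one jump at a time, always moving the first unstable site in a fixed list. By no-passing the order does not affect $S^0$. The $j$th jump reads a new pair $\omega_j=(\ell_j,\eta_j)$, the spacing and strength of the well reached. These pairs are independent and have the original law. Since $\ell\ge1$, the event $E=\{S^0\ge s\}$ depends only on the first $\lceil s\rceil$ pairs. If the avalanche stops sooner, we pad the string with independent dummy pairs. Now define a map $\omega\mapsto\omega'$, leaving dummy pairs unchanged, by
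\begin{equation}
\eta_j'=\eta_j-(2d+1)\delta,\qquad
\ell_j'=\begin{cases}\ell_j+\delta&\text{if jump $j$ is the first jump of its site,}\\ \ell_j&\text{otherwise.}\end{cases}
\label{map}
\end{equation}
With the primed disorder, each site that has jumped is higher by exactly $\delta$. The same sequence of jumps is then allowed at the field $f-\delta$, as two cases show.

(a) A site other than the trigger makes its first jump. It was stable initially, so one of its neighbors has jumped. Its Laplacian is thus larger by at least $\delta$, which makes up for the lower field.

(b) A site jumps again. Its Laplacian is smaller by at most $2d\delta$ and the field is lower by $\delta$. The lower strength of its well makes up for both.

The site that makes jump $j$ is determined by $\omega_1,\dots,\omega_{j-1}$. The map (\ref{map}) is therefore a piecewise translation that can be inverted one pair at a time. We can read the actual disorder in the order dictated by this inversion, and the pairs so read are again independent with the original law. If they form a string in the image of $E$, then $S\ge s$. Writing $\pi$ for the density of a pair, we obtain
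\begin{equation}
q\ge\langle{\bf 1}_E\,\Lambda^{-1}\rangle,\qquad \Lambda=\prod_j\frac{\pi(\omega_j)}{\pi(\omega'_j)} .
\label{density}
\end{equation}

We need the moments of $\Lambda$ of order $r$, for $1\le r\le1/\delta$. Write each factor as $e^X$. If $\langle e^{-X}\rangle=1$, Taylor's formula gives
\begin{equation}
\langle e^{rX}\rangle=1+\langle e^{rX}-1+r(e^{-X}-1)\rangle\le1+r^2\langle X^2e^{r|X|}\rangle .
\label{taylor}
\end{equation}
This applies to a shifted strength, for which $|X|\le(2d+1)b\delta$, and yields $\langle e^{rX}\rangle\le e^{Cr^2\delta^2}$. For a shifted spacing, $X=\delta'-2\ln(1+\delta'/y)$ with $\delta'=\delta/a$. Since $\langle y^{-1}\rangle=\langle y^{-2}\rangle=1/2$, we have
\[
X\le\delta',\qquad\langle X\rangle\le\delta'^2/2,\qquad\langle X^2\rangle\le3\delta'^2 .
\]
The inequality $e^w\le1+w+\frac12w^2e^{\max(w,0)}$ then gives the same bound for $\langle e^{rX}\rangle$. Averaging over the pairs from the last to the first, $\langle\Lambda^r\rangle\le e^{Cr^2u}$. H\"older's inequality and eq.~(\ref{density}) give $p\le q^{r/(1+r)}\langle\Lambda^r\rangle^{1/(1+r)}$, that is,
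\begin{equation}
p^{1+1/r}\,e^{-Cru}\le q\le p .
\label{compare}
\end{equation}

Now select any set of avalanches by a rule that depends only on their past. Let $\bar n$ be their expected number, and let $\bar n_0$ and $\bar n_s$ be the expected numbers with $S^0\ge s$ and with $S\ge s$. Jensen's inequality turns eq.~(\ref{compare}) into
\begin{equation}
\bar n_0\,(\bar n_0/\bar n)^{1/r}\,e^{-Cru}\le\bar n_s\le\bar n_0 .
\label{average}
\end{equation}
If $\bar n_0/\bar n\ge s^{-\alpha}$ and $u\le\ln s$, the choice $r=\sqrt{(\ln s)/u}$ gives
\begin{equation}
e^{-(\alpha+C)\sqrt{u\ln s}}\le\bar n_s/\bar n_0\le1 .
\label{same}
\end{equation}
This is a precise form of universality. Wherever the frozen-field distribution decays no faster than a power, the two tails agree with ratio tending to one as $k^2s^3\ln s\to0$.

To go further we must show that large frozen-field avalanches are frequent. Assume that
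\begin{equation}
M\ge N,\qquad M\ge C_0\,sN\ln M,
\label{long}
\end{equation}
with $C_0$ large, and consider the $n\le M$ avalanches with $m_i<M-s$. Call avalanche $i$ {\em dominant} if $f_j\le f_i$ whenever $m_i<m_j<m_i+s$, and let $n_D$ be the number of dominant ones. From the start of a dominant avalanche, an area at least $s$ is swept at fields not exceeding $f_i$. By no-passing, it has $S^0\ge s$. Apply eq.~(\ref{average}) to these $n$ avalanches. Each one with $S\geq s$ covers at least a length $s$ of $[0,M)$, so
\begin{equation}
Q(s)\ge s\,\nu_D^{1+1/r}e^{-Cru},\qquad \nu_D=\langle n_D\rangle/M .
\label{QD}
\end{equation}

Next we count triggers. Take a level $f$ on the rise that follows avalanche $j$, and let $i\le j$ be the last avalanche with $f_i\ge f$. We define the {\em age} of this level on this rise as $m_{j+1}-m_i$. If there is no such $i$, the age is infinite. A level, or a trigger occurring at it, is {\em old} if its age is at least $s$.

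A site that has not jumped since avalanche $i$ began, and none of whose neighbors has, was stable at $f_i\ge f$ and still is. Each jump affects $2d+1$ sites and sweeps at least unit area. The total trigger rate is therefore at most $(2d+1)bs$ at levels that are not old, and at most $bN$ at old ones.

It remains to bound the lengths of the corresponding field intervals, on the rises that lead to our $n$ triggers. A level of finite age was crossed downwards during avalanche $i$, so $f_i-kS_i<f\le f_i$. The pair $(i,f)$ determines the rise. Hence levels of finite age have total length at most $kM$. If such a level is old, then $i$ is dominant, because $f_{i+1},\dots,f_j<f\le f_i$ and $m_{j+1}\ge m_i+s$. The old levels of finite age thus have expected total length at most
\[
k\Big\langle\sum_{i\ {\rm dominant},\ m_{i+1}<M}S_i\Big\rangle\le kM\,[s\nu_D+Q(s)] .
\]
The levels of infinite age have total length $\max_if_i-f_1$. Summing the stability conditions over the sites shows that $f_i$ is at most the mean strength of the occupied wells, while $f_1$ is the smallest initial strength. At most $N(M+1)$ wells are involved, so this length has expectation at most $C\ln M$.

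Multiplying rates by lengths, and using $kN=\epsilon$, the expected numbers of old triggers and of all triggers satisfy
\begin{align}
\langle n_{\rm old}\rangle&\le b\epsilon M\,[s\nu_D+Q(s)]+CN\ln M,\label{old}\\
\langle n\rangle&\le1+\langle n_{\rm old}\rangle+(2d+1)b\,ksM .\label{all}
\end{align}

Finally, cut $[0,M-s)$ into consecutive intervals of length $2s$, discarding the remainder. If an interval contains no $m_i$, it lies inside one avalanche of size at least $2s$. Otherwise, among the avalanches that start in it, take the earliest one with the highest $f_i$. If it starts in the first half of the interval, it is dominant. If it starts in the second half, its trigger is old. There are at least $(M-3s)/2s$ intervals, so
\[
M-3s\le MQ(s)+2s\langle n_D\rangle+2s\langle n_{\rm old}\rangle .
\]
Inserting eq.~(\ref{old}), and absorbing the terms $3s$ and $CsN\ln M$ by means of eq.~(\ref{long}), we find
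\begin{equation}
Q(s)+2s\nu_D\ge\frac1{2(1+2b\epsilon s)} .
\label{cover}
\end{equation}
One of the two terms on the left is at least half of the right side. If it is the second, eq.~(\ref{QD}) gives $Q(s)\ge c(1+\epsilon s)^{-1}s^{-2/r}e^{-Cru}$. We take $r=\max\{1,\sqrt{(\ln s)/u}\}$, which is allowed because $\delta\sqrt{(\ln s)/u}=\sqrt{(\ln s)/s}\le1$. In both cases
\begin{equation}
Q(s)\ge\frac{c}{1+\epsilon s}\,\exp\left[-C\left(k^2s^3+\sqrt{k^2s^3\ln s}\right)\right].
\label{main}
\end{equation}
This holds for every $L$, every $3\le s\le1/k$ and every sweep obeying eq.~(\ref{long}). In particular it holds in the steady state, $M\to\infty$ at fixed $L$.

Define $s_*$ by $k^2s_*^3\ln s_*=1$, and let $k$ be small enough that $s_*\ge3$. The exponential in eq.~(\ref{main}) is bounded below up to $s_*$, so
\begin{equation}
Q(s)\ge\frac c{1+\epsilon s}\quad\text{for }3\le s\le s_*,\qquad
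s_*\asymp\frac{(L^d/\epsilon)^{2/3}}{[\ln(L^d/\epsilon)]^{1/3}} .
\label{power}
\end{equation}
The constant does not depend on $L$. At any fixed $\epsilon$, the distribution thus has a power-law lower bound over a range that diverges with the size of the wall.

The same inequalities control the usual estimator of the cutoff. Let $S_m$ be the expected size of the avalanche that covers a uniformly chosen point of $[0,M)$. It is the finite-sweep form of $\langle S^2\rangle/\langle S\rangle$. Put $\nu_0=\langle n\rangle/M$. By definition $S_m\ge sQ(s)$. Since the $n$ avalanches cover $[0,M-s)$, the Cauchy--Schwarz and Jensen inequalities also give $S_m\ge1/4\nu_0$.

Now set $s=s_*$ and $r=\ln s_*$, so that $ru=1$. Either $\nu_D<s_*^{-2}$, or eq.~(\ref{QD}) gives $s_*\nu_D\le CQ(s_*)$. Since $ks_*\le s_*^{-1/2}$, eqs.~(\ref{long}), (\ref{old}) and (\ref{all}) yield $\nu_0\le C[s_*^{-1/2}+Q(s_*)]$ in both cases. Hence $1\le C(S_m/\sqrt{s_*}+S_m^2/s_*)$, and
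\begin{equation}
S_m\ge c\sqrt{s_*}.
\label{moment}
\end{equation}
The moment ratio therefore diverges at least as $(L^d/\epsilon)^{1/3}$, up to a logarithm.

Simulations \cite{urbach,bahiana} use unit spacings and centered Gaussian strengths, of variance $g^2$ say. The spacings can then no longer be shifted, but the comparison survives for {\em record} avalanches, those with $f_i$ above all earlier fields. At the start of a record avalanche, every well feels the largest force $F$ that it has ever felt. We condition on the history only. Apart from the trigger, the margins $z=\eta-F$ are then independent Gaussians conditioned to be positive.

In the frozen-field avalanche, read the margin of a site when one of its neighbors first jumps, and read each new strength when its well is reached. At most $(2d+1)\lceil s\rceil$ variables are read. For $\delta\le1/2$, replace eq.~(\ref{map}) by
\begin{equation}
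\eta'=\eta-\delta\ \ \text{for new wells},\qquad z'=z-\delta\min(z,1)\ \ \text{for margins}.
\end{equation}
A site first jumps after $j\ge z$ jumps of its neighbors, where $j$ is a positive integer. Then $j-\delta\ge z'$, so the same sequence is again allowed at the field $f-\delta$.

Both maps are bijections, so each factor $e^X$ of $\Lambda$, with its Jacobian included, has $\langle e^{-X}\rangle=1$. Also $|X|\le C\delta Y$, where $Y=1+|\eta|$ for a new well and $Y=1+|\eta|\min(z,1)$ for a margin. The variable $Y$ has an exponential tail bound that is uniform in $F$. For $F\le0$, this is because the conditioning has probability at least $1/2$. For $F>0$ we have $Y\le1+2g^2W$ with $W=(Fz+z^2/2)/g^2$, and the Gaussian form of $\rho$ gives ${\rm Prob}(W>w)\le e^{-w}$. Equation (\ref{taylor}) therefore applies, and eqs.~(\ref{compare}) and (\ref{average}) hold for record avalanches when $1\le r\le c/\delta$.

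Let $R$ be the number of records with $m_i<M$, where $M\ge N$, and let $\eta_{\max}$ be the largest $|\eta|$ among the wells of height at most $M$. The trigger rate per site is now at most $C(1+\eta_{\max})$, and the record fields span at most $2\eta_{\max}$. Hence $\langle R\rangle\le CN\ln M$.

By no-passing, applied in both directions, the area swept from one record to the next equals $S^0$ of the former. If all these areas are less than $s$, then $R\ge M/s$. So some record has $S^0\ge s$, except with probability at most $CsN\ln M/M$.

Apply eq.~(\ref{average}) to the records with $m_i<M$ that are preceded by no record with $S^0\ge s$. This selection depends only on the past, and at most one selected avalanche has $S^0\geq s$. Thus $\bar n_0$ and $\bar n_s$ are probabilities, while $\bar n\le M+1$. With $r=\sqrt{(\ln M)/u}$, the largest avalanche of the sweep obeys
\begin{equation}
{\rm Prob}(S_{\max}\ge s)\ge\left(1-\frac{CsN\ln M}{M}\right)^{2}\exp\left(-C\sqrt{k^2s^3\ln M}\right),
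\label{largest}
\end{equation}
provided that eq.~(\ref{long}) holds, $s\ge C\ln M$ and $u\le\ln M$. For example, at fixed $\epsilon$ a sweep of area $N^2$ contains an avalanche of size at least $N^{2/3}/\ln N$, with probability tending to one as $L\to\infty$.

These bounds constrain the exponents. Suppose that $P(s)=s^{-\tau}G(s/s_c)$, with $G$ decaying faster than any power. By eq.~(\ref{power}), $Q(s_*)$ is only polynomially small, which requires $s_c\ge s_*^{1-o(1)}$. Therefore
\begin{equation}
\frac1{\sigma_k}\ge\frac23,\qquad s_c\ge L^{2d/3-o(1)}\quad\text{at fixed }\epsilon .
\label{exponent}
\end{equation}
This excludes the cutoff $\epsilon^{-D/2}$ of Ref.~\cite{vazquez}, and with it the subcritical phase at $\epsilon>0$. The exact velocity $h/\epsilon$ and susceptibility $1/\epsilon$ obtained there concern the uniform mode and are not affected. That mode is the only one on which the demagnetization term acts, and an avalanche of size $S$ lowers the field by just $\epsilon S/L^d$.

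If the scaling relation (\ref{scaling}) is accepted, eq.~(\ref{exponent}) is equivalent to $\zeta\ge(4-d)/3$, the inequality argued for by Narayan and Fisher \cite{narayan}. The one-loop roughness exponent used in Ref.~\cite{vazquez} saturates it. So does the mean-field value $\zeta=0$ at $d=4$, so that $2/3$ should be the best exponent valid in all dimensions. The numerical values $\zeta\approx1.26$, $0.753$ and $0.355$ for $d=1,2,3$ \cite{rosso} give $1/\sigma_k\approx0.75$, $0.69$ and $0.67$. For a physical wall the proved exponent is thus about three percent below the predicted one.

Published data are consistent with the bound. At fixed $\epsilon$, Bahiana {\em et al} \cite{bahiana} found $s_c\sim L^{0.78\pm0.06}$ for $d=1$ and $s_c\sim L^{1.4\pm0.1}$ for $d=2$. Equation (\ref{exponent}) requires exponents of at least $2/3$ and $4/3$. Durin and Zapperi \cite{durin} varied the demagnetization constant of an amorphous alloy and measured $1/\sigma_k\approx0.78$. A direct test of eq.~(\ref{same}) would be to run each simulated avalanche twice from the same state, with and without the field drop, and to locate the size at which the two distributions separate.

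The results have limits. They give no upper bound on the cutoff, so they do not exclude avalanches even larger than eq.~(\ref{scaling}) predicts. They do not determine $\tau$, and neither the power $1/s$ in eq.~(\ref{power}) nor the exponent in eq.~(\ref{moment}) is expected to be optimal. They concern the lattice dynamics with forward motion, without dipolar forces. For exactly equal spacings, only the comparison at records and the bound (\ref{largest}) have been proved.

In conclusion, an infinite-range demagnetization field cannot hold a large domain wall in a subcritical state. For every $\epsilon>0$ the avalanche distribution has a power-law lower bound up to $(L^d/\epsilon)^{2/3}$, within a logarithm. The absence of a finite cutoff, which Urbach {\em et al} inferred from simulations, needs no tuning of parameters and follows without any scaling or RG assumption.

\end{document}
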